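\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\Pf}{P_{\mathrm{fin}}}
\newcommand{\gR}{\mathrel{\mathscr{R}}}
\newcommand{\gL}{\mathrel{\mathscr{L}}}
\newcommand{\gD}{\mathrel{\mathscr{D}}}
\newcommand{\gH}{\mathrel{\mathscr{H}}}

\begin{document}

\title{Global determinism of regular semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{140mm}
\noindent\textbf{ABSTRACT.}
Let $P(S)$ be the semigroup of nonempty subsets of a semigroup $S$, and $\Pf(S)$ its subsemigroup of finite sets. Let $S$ be regular and let $T$ be an arbitrary semigroup. We prove that $P(S)\cong P(T)$ forces $T$ to be regular, and forces $S\cong T$ if the function $\kappa\mapsto 2^\kappa$ is injective on cardinals. The last hypothesis is necessary, and without it we determine all $T$ with $P(S)\cong P(T)$. We also prove, with no set-theoretic hypothesis, that $\Pf(S)\cong\Pf(T)$ implies $S\cong T$. These results contain the known theorems on the global determinism of completely regular semigroups and of inverse semigroups.
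\end{minipage}
\end{center}

\section{Introduction}

The nonempty subsets of a semigroup $S$, multiplied by the rule $AB=\{ab\mid a\in A,\ b\in B\}$, form the \emph{power semigroup}, or \emph{global}, $P(S)$. The finite ones form the \emph{finitary power semigroup} $\Pf(S)$. A class of semigroups is \emph{globally determined} if $P(S)\cong P(T)$ implies $S\cong T$ for $S$ and $T$ in the class. The subject goes back to Tamura and Shafer \cite{TS}, and Mogiljanskaja \cite{Mog} showed that the class of all semigroups is not globally determined.

Positive answers are known for groups \cite{TS}, semilattices \cite{Kob}, completely $0$-simple semigroups \cite{Tam} and Clifford semigroups \cite{GZ}. Yu and Zhao \cite{YZ} obtained one for completely regular semigroups, assuming the generalized continuum hypothesis (GCH). Liu and Tringali \cite{LTinv} settled the case of two inverse semigroups, for both $P$ and $\Pf$, and Li, Tringali and Wang \cite{LTW} that of two cancellative semigroups. It is harder to put a hypothesis on $S$ alone (see \cite{LiT}). For $P$, this was done for groups by Liu and Tringali \cite{LTgr} and for all monoids by Damele and Loi \cite{DL}. For $\Pf$ it was done in \cite{LTgr} for subgroups of $(\mathbb{Q},+)$, by means of the Evertse--Schlickewei--Schmidt theorem, and the case of an arbitrary group was left open.

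In this paper we settle these questions for all regular semigroups. Let $S$ be regular and let $T$ be any semigroup. We prove the following (Theorem \ref{thm:main} and Corollaries \ref{cor:iso} and \ref{cor:strong}).
\begin{enumerate}
\item If $P(S)\cong P(T)$, then $T$ is regular. Moreover $S\cong T$, provided that
\begin{equation}\label{eq:icf}
2^\kappa=2^\lambda\ \Longrightarrow\ \kappa=\lambda\qquad\text{for all cardinals }\kappa,\lambda .
\end{equation}
Condition \eqref{eq:icf}, which follows from GCH, cannot be weakened.
\item Without \eqref{eq:icf}, the semigroups $T$ with $P(S)\cong P(T)$ are described exactly, in terms of an explicit congruence $\rho$ on $S$.
\item If $\Pf(S)\cong \Pf(T)$, then $S\cong T$.
\end{enumerate}
We do not treat nonregular monoids, which are covered for $P$ by \cite{DL}, and the problem for arbitrary finite semigroups remains open.

We work in ZFC and use the standard facts on Green's relations from \cite{How}. The set $E(S)$ of idempotents of $S$ is ordered by $e\le f$ if $ef=fe=e$. If $a$ is regular, $a'$ denotes an inverse of $a$. From now on $\PP$ stands for either $P$ or $\Pf$, and $\PP(X)$ is the corresponding family of subsets of any set $X$. Elements are identified with singletons. Left-right duals of statements are used freely.

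\begin{lem}\label{lem:lz}
Let $e$ be an idempotent of an arbitrary semigroup $S$. The following are equivalent: $R_e(S)=\{e\}$; $D_e(S)$ is a left zero semigroup; $D_e(\PP(S))$ is a left zero semigroup. If they hold, then
\begin{enumerate}
\item $D_e(\PP(S))=\PP(D_e(S))$;
\item for $x\in S$, we have $ex=e$ if and only if $e\in SxS$. In particular, whether $ex=e$ depends only on the $\mathscr D$-classes of $e$ and $x$.
\end{enumerate}
\end{lem}
\begin{proof}
If $R_e=\{e\}$, then $D_e=L_e$ and every $\mathscr R$-class in $D_e$ consists of one idempotent, so $D_e$ is a left zero semigroup. The converse is clear, and the same equivalence holds in $\PP(S)$. If $A\gR e$ in $\PP(S)$, then $A=eA$ and $AB=\{e\}$ for some $B$, so $A\subseteq R_e(S)$. Hence $R_e(S)$ is trivial if and only if $R_e(\PP(S))$ is.

Dually, $A\gL e$ implies $A\subseteq L_e(S)$. Every $A\in\PP(D_e(S))$ satisfies $Ae=A$ and $eA=e$, so (i) follows. If $e=pxq$, then $e=epxq$, so $ep\gR e$ and $ep=e$. Now $e=exq$ gives $ex=e$ in the same way. Conversely, $ex=e$ gives $e=exe$.
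\end{proof}

An element $e$ of a regular semigroup $S$ will be called \emph{left loose} if $D_e(S)$ is a left zero semigroup with at least two elements and $e$ is maximal in $E(S)$. \emph{Right loose} elements are defined dually, and \emph{loose} means left or right loose. No element is both.

\begin{lem}\label{lem:loose}
If $S$ is regular and $ab$ is left loose, then $ab=a$.
\end{lem}
\begin{proof}
Put $h=ab$ and $f=aa'$. Then $fh=h$, and $hf=h$ by Lemma \ref{lem:lz}(ii). By maximality $h=f$. Thus $a\gR h$, and so $a=h$.
\end{proof}

Unless stated otherwise, $S$ is a regular semigroup, $T$ is a semigroup, and an isomorphism $\PP(S)\to\PP(T)$ is given. We use it to \emph{identify} the two semigroups, and write
\[
Q=\PP(S)=\PP(T).
\]
Thus $S$ and $T$ are both subsemigroups of $Q$, and ``$A\in T$'' says that $A$ is a singleton of $T$. Each $A\in Q$ can be read as a subset of $S$, its \emph{$S$-set}, and as a subset of $T$, its \emph{$T$-set}. We write $\in_S$, $\subseteq_S$, $\cup_S$, $\setminus_S$, $|\cdot|_S$ for the first reading, and use the subscript $T$ for the second. The following facts, and their analogues for $T$, will be used without comment.
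\begin{itemize}
\item Multiplication distributes over $\cup_S$ and preserves $\subseteq_S$.
\item If $A\subseteq_S B$ and $B\in S$, then $A=B$.
\item For $e\in E(S)$, the conditions $A\in eQ$, $eA=A$ and $A\subseteq_S eS$ are equivalent. In particular, they pass from $A$ to every $B\subseteq_S A$.
\end{itemize}
The next observation is taken from \cite{LTinv}. It holds equally with $S$ in place of $T$.

\begin{lem}\label{lem:sandwich}
If $A,B\in Q$ satisfy $ABA=A$ and $AB,BA\in T$, then $A\in T$.
\end{lem}
\begin{proof}
Take $x\in_T A$ and $z\in_T B$. Then $BA=zx$ and $Az=xz$, so $A=Azx=xzx$.
\end{proof}

The paper is arranged as follows. In Section 2 we show that the $T$-set of an idempotent of $S$ is a left or a right zero semigroup. This lets us compare the local monoids of $S$ and $T$, which is done in Section 3; it is the only place where $P$ and $\Pf$ need different arguments. In Section 4 we prove that all elements of $S$ other than the loose ones belong to $T$, and that $T$ is regular. Section 5 deals with the loose elements and contains the main theorem.

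\section{On the idempotents of $S$}

Deleting one element from an idempotent subset is a familiar device (see \cite{Kob,YZ}). We need it in the following form.

\begin{lem}\label{lem:delete}
Let $E$ be a semigroup with $E^2=E$ which is neither a left nor a right zero semigroup. Then $EB=BE=E$ for some nonempty proper subset $B$ of $E$.
\end{lem}
\begin{proof}
Put $B_x=E\setminus\{x\}$. If $x\in EB_x$, then $Ex\subseteq EB_x$ and so $EB_x=E^2=E$. Hence it suffices to find $x\in EB_x\cap B_xE$. Suppose there is none. Then $xy\in\{x,y\}$ for all $x,y$, and $xy\ne yx$ for $x\neq y$. So every two-element subset is a left or a right zero semigroup. If $\{x,y\}$ were of the first type and $\{x,z\}$ of the second, then $x=xy=zx\in EB_x\cap B_xE$. Therefore all two-element subsets have the same type, a contradiction.
\end{proof}

\begin{thm}\label{thm:idem}
The $T$-set of every $e\in E(S)$ is a left or a right zero semigroup.
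\end{thm}
\begin{proof}
Suppose not. By Lemma \ref{lem:delete} there is $B\subseteq_T e$ with $B\ne e$ and $eB=Be=e$. Choose $u\in_S B$ with $u\ne e$, and put
\[
f=uu',\qquad A_1=u,\qquad A_2=u\cup_S e .
\]
We have $eu=ue=e$, and so $fe=fue=e$. Hence $eA_i=A_ie=e$ and $fA_i=A_i$ for $i=1,2$.

We first show that $A_i\subseteq_T e$. Put $F=f\cup_T e$. Then $Fe=e$. Also $FB=fB\cup_T eB=e$, because $fB\subseteq_T fe=e$. Since $u\in_S B$, it follows that $Fu=e$. Thus $FA_i=e$, and $A_i=fA_i\subseteq_T FA_i=e$.

As $A_1\neq A_2$, there is $x\in_T e$ with $x\notin_T A_i$ and $x\in_T A_j$, where $\{i,j\}=\{1,2\}$. Put $C=e\setminus_T x$. Then
\[
C\cup_T A_i=C,\qquad C\cup_T A_j=e .
\]
From $A_i\subseteq_T C\subseteq_T e$ we get $Ce=e$, that is, $ce=e$ for all $c\in_S C$. Let $L\in Q$ have the $S$-set $\{e\}\cup\{cc'\mid c\in_S C\}$, with one inverse chosen for each $c$. Then $Le=e$ and $C\subseteq_S LC$. Moreover $Le=eu\subseteq_S Lu$, so that $LA_1=LA_2$. Consequently
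\[
LC=LC\cup_T LA_i=LC\cup_T LA_j=Le=e .
\]
This gives $C\subseteq_S e$, so $C=e$, a contradiction.
\end{proof}

\begin{cor}\label{cor:dclass}
Let $e\in E(S)$ and $k\in_T e$. Then $k\in E(T)$. Further, $D_e(S)$ is a left zero semigroup if and only if $D_k(T)$ is, and in that case $\PP(D_e(S))=\PP(D_k(T))$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:idem}, $k$ is idempotent, and either $ek=e$, $ke=k$ or $ke=e$, $ek=k$. So $e\gD k$ in $Q$, and Lemma \ref{lem:lz} applies.
\end{proof}

\section{On the local monoids of $S$}

If $S$ and $T$ are monoids, their identities coincide with the identity $1$ of $Q$. For $\PP=P$, the next lemma and Proposition \ref{prop:monoid} follow from the work of Damele and Loi \cite{DL}. We give proofs that also cover $\Pf$. The test used at the end of the first proof is \cite[Lemma 3.1]{DL}; compare the localizers of \cite{LTinv}.

\begin{lem}\label{lem:pair}
Let $S$ and $T$ be arbitrary monoids. Then $E(S)=E(T)$, and $1\cup_S e=1\cup_T e$ for all $e\in E(S)$.
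\end{lem}
\begin{proof}
Let $1\ne e\in E(S)$ and $N=1\cup_S e$. Then $N^2=N$, and the only solutions of $NW=N$ are $1$ and $N$. Now $1\cup_T N$ is a solution different from $1$, so $1\in_T N$. Choose $w\in_T N$ with $w\neq1$. Then $1\cup_T w$ is a solution, so $N=1\cup_T w$. If $w^2=1$, then $w$ would be a third solution. Hence $w^2=w$.

We claim that $A\in eQ$ if and only if $W=A$ is the unique solution of $NW=A$. Every solution satisfies $W\subseteq_S A$, so if $A\in eQ$, then $W=NW=A$. If $NA=A$ and $ea\neq a$ for some $a\in_S A$, then $A\setminus_S ea$ is a second solution. This proves the claim. The same test describes $wQ$, so $eQ=wQ$. Dually $Qe=Qw$, and therefore $e=we=w$. The inclusion $E(T)\subseteq E(S)$ follows by symmetry.
\end{proof}

Counts such as the following were used for related purposes in \cite{LiT,LTgr,DL}.

\begin{lem}\label{lem:count}
Let $A$ be a finite subset of a monoid with $1\in A$, and let $n\geq1$. The equation $AW=A^{n+2}$ has at least $|A^n|$ finite solutions $W$.
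\end{lem}
\begin{proof}
One solution is $A^{n+1}$. Let $z\in A^n\setminus\{1\}$ and $W=A^{n+1}\setminus\{z\}$. It suffices to show $Az\subseteq AW$. Since $Az\subseteq W\cup\{z\}$ and $W\subseteq AW$, we need only $z\in AW$. Write $z=a_1\cdots a_m$ with $a_i\in A$ and $m\ge 1$ least. Then $a_2\cdots a_m$, read as $1$ if $m=1$, lies in $W$.
\end{proof}

\begin{prop}\label{prop:monoid}
Let $S$ be a regular monoid and $T$ a monoid. Then $S\subseteq T$, and if $t\in T$ satisfies $1\in_S t$, then $t=1$.
\end{prop}
\begin{proof}
The inclusion $S\subseteq T$ follows from Lemmas \ref{lem:pair} and \ref{lem:sandwich}. Let $t\in T$ with $1\in_S t$.

\emph{Case 1: $\PP=P$.} Let $\Omega\in Q$ have the whole of $T$ as its $T$-set. Let $y\in S$ and $e=yy'$. Then $e\Omega=yy'\Omega\subseteq_T y\Omega=ey\Omega\subseteq_T e\Omega$, so $y\Omega=e\Omega$. By Lemma \ref{lem:pair},
\[
\Omega\cup_S y\Omega=(1\cup_S e)\Omega=(1\cup_T e)\Omega=\Omega .
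\]
Taking the union over all $y\in_S t$, we get $t\Omega=\Omega$. Dually $\Omega t=\Omega$, so $t$ is a unit of $T$. By Lemma \ref{lem:sandwich}, $t\in S$, and so $t=1$.

\emph{Case 2: $\PP=\Pf$.} Suppose that $t\neq 1$. We reach a contradiction in four steps.

\emph{Step 1. If $1\ne e\in E(S)$, then $e\notin_S t$, and $ez=e$ for every $z\in_S t$ outside $eS$.}

Put $N=1\cup_S e=1\cup_T e$. For such a $z$ let $V=Nt\setminus_S ez$. Both $1$ and $z$ remain in the $S$-set of $V$, so $eV=et$ and $NV=Nt$. Read in $T$, this says
\[
V\cup_T et=t\cup_T et .
\]
As $t,et\in T$, it follows that $V$ is one of $t$, $et$, $Nt$. Clearly $V\ne Nt$, and $V\neq et$ because $1\notin eS$. So $t=Nt\setminus_S ez$ for every such $z$. Comparison with $z=1$ proves the assertion.

\emph{Step 2. We may assume that the $S$-set of $t$ consists of units.}

Let $y\in_S t$, and choose $e\in E(S)$ with $eS=y^2S$. If $y\notin eS$, then $e\ne1$ and $ey=e$ by Step 1. Hence $y^2=ey^2=e$ and $e\in_S t^2$, contrary to Step 1 applied to $t^2$. Thus $y\in y^2S$, and dually $y\in Sy^2$. So $y\gH y^2$, and $y$ lies in a subgroup of $S$.

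Now choose $y$ with $yS$ minimal among the finitely many $y\in_S t$ different from $1$, and let $e$ be the identity of $H_y(S)$. Then $y\neq e$, by Step 1 if $e\ne1$. Let $z\in_S t$. If $z\notin eS$, then $eze=e$. If $z\in eS$, then $z\gR e$, by minimality if $z\ne 1$ and trivially otherwise. Since $H_z(S)$ is a group, we then have $eze=ze\in H_e(S)$. So the $S$-set of $ete$ lies in $H_e(S)$ and contains $e$ and $y$. As $e\in T$, we have $eQe=\PP(eSe)=\PP(eTe)$, and $eSe$ is regular. We replace $S,T,t$ by $eSe$, $eTe$, $ete$.

Let $H$ be the group generated by the $S$-set of $t$. By Step 1 and its dual,
\begin{equation}\label{eq:trivial}
eh=he=e\qquad(h\in H,\ 1\neq e\in E(S)).
\end{equation}

\emph{Step 3. If $v\in T$ and $v\subseteq_S H$, then $|1\cup_T v|_S\le 255$.}

We may assume $v\ne1$. Put $U=1\cup_T v$. By \eqref{eq:trivial}, $eU=Ue=e$ for every idempotent $e\neq1$ of $S$. Let $s\in_S U$ be a nonunit. One of $ss'$ and $s's$ is an idempotent $e\ne1$, and $s=es$ or $s=se$ accordingly. Hence $s=e$. Any two nonunits $s,s_1\in_S U$ therefore satisfy $s=ss_1=s_1$. Since $U\notin T$ and $S\subseteq T$, we have $|U|_S\geq2$. So there is a unit $g\in_S U$.

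Put $A=g^{-1}U$. By Lemma \ref{lem:count}, applied in $S$, the equation $AW=A^3$ has at least $|A|_S=|U|_S$ solutions. On the other hand, $A=g^{-1}\cup_T g^{-1}v$ with $g^{-1},g^{-1}v\in T$. So every solution satisfies $W\subseteq_T gA^3$, and $|gA^3|_T\le8$. Hence there are at most $255$ solutions.

\emph{Step 4. The contradiction.}

For $n\ge1$ let $X_n=\{v\in T\mid tv=t^{n+2}\}$ and $Z_n=t\cup_T t^{n+2}$. For $v\in X_n$ we have $v\subseteq_S tv\subseteq_S H$ and
\[
1\cup_T v\ \subseteq_S\ t(1\cup_T v)=Z_n .
\]
Taking $v=t^{n+1}$ in Step 3 gives $|Z_n|_S\le 255\,|t|_S$. The sets $1\cup_T v$ are distinct for distinct $v$, so $|X_n|\le 2^{255|t|_S}$. The $T$-set of any solution of $tW=t^{n+2}$ lies in $X_n$. By Lemma \ref{lem:count}, $|t^n|_S\le 2^{|X_n|}$, which is bounded independently of $n$. Thus the chain $t\subseteq_S t^2\subseteq_S\cdots$ stabilizes, and some $t^n$ is an idempotent of $T$. By Lemma \ref{lem:pair}, $t^n\in S$. Since $1\subseteq_S t\subseteq_S t^n$, we get $t=1$.
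\end{proof}

We now drop the assumption that $S$ and $T$ are monoids.

\begin{thm}\label{thm:local}
Let $f\in E(S)$ and $l\in_T f$. The maps $A\mapsto lAl$ and $B\mapsto fBf$ are mutually inverse isomorphisms between $fQf$ and $lQl$. Moreover,
\begin{enumerate}
\item $lpl\in T$ for every $p\in fSf$;
\item if $t\in lTl$ and $f\in_S ftf$, then $ftf=f$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{thm:idem} and duality we may assume $fl=f$ and $lf=l$. Then $Al=A$ for $A\in fQf$ and $Bf=B$ for $B\in lQl$. So the two maps are $A\mapsto lA$ and $B\mapsto fB$, and they are mutually inverse homomorphisms. Now $fQf=\PP(fSf)$ and $lQl=\PP(lTl)$, where $fSf$ is a regular monoid and $lTl$ is a monoid. Apply Proposition \ref{prop:monoid} to this isomorphism.
\end{proof}

\section{On the singletons of $S$ and $T$}

We first examine an idempotent of $S$ whose $T$-set is not a singleton.

\begin{prop}\label{prop:rows}
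Let the $T$-set of $e\in E(S)$ be a left zero semigroup, and let $k\in_T e$. Then $eb\in T$ for every $b\in kT\setminus\{k\}$.
\end{prop}
\begin{proof}
Suppose that $k_1b\ne k_2b$ for some $k_1,k_2\in_T e$, and put
\[
V=(e\cup_T eb\cup_T eb^2)\setminus_T k_2b .
\]
We have $k_2b\notin_T e$, for otherwise $b=kb=kk_2b=k$. So $e\subseteq_T V$ and $k_1b\in_T V$. As $k_2b=k_2k_1b$, we obtain $eV=V\cup_T k_2b\neq V$. For every $Z\in Q$, however,
\begin{equation}\label{eq:absorb}
V(Z\cup_T bZ)=eV(Z\cup_T bZ).
\end{equation}
Indeed, the $T$-set of the left side contains that of $k_2bZ$, since $k_2\in_T V$. It also contains that of $k_2b^2Z$, since either $k_2b^2\in_T V$ or $k_2b^2=k_2b$.

We shall show that every $s\in_S V$ lies in $eS$, which contradicts $eV\neq V$. Put
\[
f=ss',\qquad p=ef,\qquad U=s(s'\cup_T bs')=f\cup_T sbs' .
\]
By \eqref{eq:absorb} with $Z=s'$, we have $eU=U$. Also $U=fUf$, and so
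\[
pU=U,\qquad p=ef\subseteq_T eU=U=fU .
\]
Fix $l\in_T f$. We claim that $fp=p$. If the $T$-set of $f$ is a right zero semigroup, this is immediate from $p\subseteq_T fU$. So let it be a left zero semigroup. Then $lp=l(fpf)l$, which is an element $c$ of $T$ by Theorem \ref{thm:local}(i). Every $y\in_T p$ satisfies $y=xy$ for some $x\in_T f$, and then $y=xly=xc$. Conversely, let $x\in_T f$. As $f\subseteq_T pU$, we can write $x=x_1cu$ with $x_1\in_T f$, $x_1c\in_T p$ and $u\in T$. Then $x=x_1x=x_1$, so $xc\in_T p$. Hence $p=fc$, and the claim follows.

Thus $p\in fSf$. By Theorem \ref{thm:local}, $lpl\in T$ and $(lpl)(lUl)=lUl$. Since $l\in_T lUl$, there is $r\in lTl$ with $(lpl)r=l$. Passing back to $fQf$, we get $p(frf)=f$. Therefore $f\in pS\subseteq eS$, and $s=fs\in eS$.
\end{proof}

\begin{thm}\label{thm:single}
Every element of $S$ that is not loose belongs to $T$.
\end{thm}
\begin{proof}
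Let $e\in E(S)\setminus T$. We show that $e$ is loose. By duality we may assume that its $T$-set is a left zero semigroup. Take distinct $k,k_1\in_T e$. If $b\gR k$ in $T$ and $b\ne k$, then $kb=k_1b$ by Proposition \ref{prop:rows}. Writing $k=bx$, we get $k=kbx=k_1bx=k_1$, which is false. So $R_k(T)=\{k\}$. By Lemma \ref{lem:lz} and Corollary \ref{cor:dclass}, $D_e(S)$ is a left zero semigroup. It is nontrivial, since $\PP(D_e(S))$ contains $e$ and $k$.

Suppose that $e<f$ in $E(S)$, and take $l\in_T f$. By Theorem \ref{thm:local}, $c=lel$ lies in $lTl\setminus\{l\}$ and $e=fcf$. If the $T$-set of $f$ is a left zero semigroup, then $e=fc\in T$ by Proposition \ref{prop:rows}. The other case is dual. This contradiction shows that $e$ is left loose.

Finally, if $a\in S$ is not idempotent, then $D_a(S)$ contains no loose element. Hence $aa',a'a\in T$, and $a\in T$ by Lemma \ref{lem:sandwich}.
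\end{proof}

\begin{lem}\label{lem:same}
Let $D_e(S)$ be a left zero semigroup and let $k\in_T e$. Then $Ak=Ae$ for all $A\in Q$, and $ks=es$ for all $s\in S$ with $es\neq e$.
\end{lem}
\begin{proof}
If $e\in T$ there is nothing to prove, so let $e$ be left loose. By Corollary \ref{cor:dclass}, $ek=e$ and $k\subseteq_S D_e(S)$. Let $s\in S$.

If $se\in T$, then $sk\subseteq_T se$ gives $sk=se$. Otherwise $se$ is loose. It is not right loose, for then $se=e$ by the dual of Lemma \ref{lem:loose}. So $se=s$ by that lemma, and $sk=sek=se$. Taking unions over $s\in_S A$, we get $Ak=Ae$.

Let $es\ne e$. If $es\in T$, then $ks=es$ as before. Otherwise, by Lemma \ref{lem:loose} and its dual, $es$ is right loose and $es=s$. By the dual of Lemma \ref{lem:lz}(ii), $xs=s$ for all $x\in D_e(S)$. Hence $ks=s=es$.
\end{proof}

\begin{thm}\label{thm:regular}
The semigroup $T$ is regular.
\end{thm}
\begin{proof}
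Let $t\in T$. We first show that every $a\in_S t$ has an inverse $a'\in S$ with
\begin{equation}\label{eq:inverse}
a'ta'=a'.
\end{equation}
If $D_a(S)$ is a left zero semigroup, take $k\in_T a$. By Lemma \ref{lem:same}, $ata=atk=a(ktk)a$. Since $a\in_S ata$, Theorem \ref{thm:local}(ii) gives $ata=a$, and we take $a'=a$. The right zero case is dual. In the remaining case $D_a(S)\subseteq T$ by Theorem \ref{thm:single}. Let $a'$ be any inverse and $f=a'a$. Then $a'tf\in fTf$ and $f\in_S a'tf$. So $a'tf=f$ by Theorem \ref{thm:local}(ii), and \eqref{eq:inverse} follows.

\emph{Case 1: $D_a(S)$ is a left or a right zero semigroup for some $a\in_S t$.} Assume the former. Let $x\in_S t$, with $x'$ as in \eqref{eq:inverse}. Then $x'ax'=x'$, so $x'\gR x'a$. Also $a=axa\in Sx'S$, so $ax'=a$ by Lemma \ref{lem:lz}(ii). Thus $a=a(x'a)$ and $x'a\gL a$. It follows that $x\gD a$. Hence $t$ lies in the left zero semigroup $\PP(D_a(S))$, and $t$ is idempotent.

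\emph{Case 2: there is no such $a$.} Then $D_b(S)\subseteq T$ for all $b\in_S t$. Fix $a\in_S t$ and an inverse $a'$, and put $e=aa'$ and $f=a'a$. Let $b\in_S t$ and $g=b'b$. The element $b'(ta't)g$ lies in $gTg$, and by \eqref{eq:inverse} its $S$-set contains $b'ab'b=g$. By Theorem \ref{thm:local}(ii) it equals $g$. In particular $b'(ba'b)g=g$, whence $ba'b=b$. Also $a'ba'=a'$ by \eqref{eq:inverse}.

Thus $a'$ is an inverse of every $b\in_S t$. Put $K=ta'$ and $\Lambda=a't$. The $S$-set of $K$ consists of idempotents $\mathscr L$-related to $e$, and that of $\Lambda$ consists of idempotents $\mathscr R$-related to $f$. Note that $K$ is an idempotent of $T$. If $\Lambda=f$, then $b=ba'b=bf$ for all $b\in_S t$, so $t=tf=ta't$ is regular in $T$. The case $K=e$ is dual. It remains to exclude the possibility that $|K|_S\ge 2$ and $|\Lambda|_S\geq2$.

Take distinct $p,q\in_S\Lambda$ and put $W=p\cup_T q$. Then $fW=W$ and $Wf=f$, so the $S$-set of $W$ is a right zero semigroup contained in $R_f(S)$. Since $R_f(S)\subseteq T$ and $W\notin T$, we have $|W|_S\ge2$. For $x\in_S K$ and $w\in_S W$,
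\[
(xaw)a'=x,\qquad a'(xaw)=w .
\]
So the elements $xaw$ are distinct. Let $V$ be obtained by deleting one of them from the $S$-set of $KaW$. Then $Va'=K$ and $a'V=W$.

Let $v\in_T V$. Then $va'=K$, and $r=a'v$ is one of $p,q$. Take $s\in_S v$, and put $g=s's$ and $Z=g\cup_S Wg$. We have $wZ=Wg$ for every $w\in_S W$, and hence $VZ=KaWg\in KQ$. Since $K\in E(T)$ and $vZ\subseteq_T VZ$, it follows that $vZ=KvZ$. Now $s=sg\in_S vZ$, so $s\in xS$ for some $x\in_S K$. Therefore
\[
s=xs=xes=xa(a's)=xar .
\]
Thus $v\subseteq_S Kar$, and $va'=K$ forces $v=Kar$. As $a'V=p\cup_T q$, both values of $r$ occur. So $V=Kap\cup_T Kaq=KaW$, a contradiction.
\end{proof}

\section{Global determinism of regular semigroups}

By Theorem \ref{thm:regular}, all the preceding results hold with $S$ and $T$ interchanged. To handle the loose elements we adapt the relations $\rho_\alpha$ of Yu and Zhao \cite[Section 5]{YZ}. For elements $a,b$ of a regular semigroup $S$, write $a\mathrel\rho b$ if one of the following holds:
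\begin{enumerate}
\item $a=b$;
\item $a$ and $b$ are left loose, $a\gD b$, $xa=xb$ for all $x\in S$, and $ax=bx$ for all $x\in S$ with $ax\ne a$;
\item the dual of (ii).
\end{enumerate}
In (ii), the conditions $ax=a$ and $bx=b$ are equivalent by Lemma \ref{lem:lz}(ii). It follows that $\rho$ is a congruence. A nontrivial $\rho$-class is a left zero semigroup of left loose elements or a right zero semigroup of right loose elements. We denote the product in $S/\rho$ by $*$.

Let $S$ and $T$ be regular. We call an isomorphism $\theta\colon S/\rho\to T/\rho$ \emph{$\PP$-admissible} if, for every $\rho$-class $C$ of $S$,
\[
|\PP(C)|=|\PP(\theta(C))|
\]
and, when $|C|>1$, the classes $C$ and $\theta(C)$ are both left zero or both right zero semigroups. In the next proposition no isomorphism of power semigroups is assumed.

\begin{prop}\label{prop:build}
Let $S$ and $T$ be regular and let $\theta$ be $\PP$-admissible. For each $\rho$-class $C$ of $S$ choose a bijection $\beta_C\colon\PP(C)\to\PP(\theta(C))$, and put $\beta_C(\emptyset)=\emptyset$. Then
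\[
\Psi(A)=\bigcup_C\beta_C(A\cap C)
\]
defines an isomorphism from $\PP(S)$ onto $\PP(T)$. If $|C|=|\theta(C)|$ for all $C$, then $S\cong T$.
\end{prop}
\begin{proof}
The map $\Psi$ is bijective, and $A$ meets $C$ if and only if $\Psi(A)$ meets $\theta(C)$. We compare $\Psi(AB)$ with $\Psi(A)\Psi(B)$ inside each class $\theta(C)$.

If $|C|=1$, then $C\subseteq AB$ if and only if $C=C_1*C_2$ for some classes $C_1$ meeting $A$ and $C_2$ meeting $B$. Let $C$ be a nontrivial left zero class. By Lemma \ref{lem:loose}, $AB\cap C$ equals $A\cap C$ if $B$ meets a class $D$ with $C*D=C$, and is empty otherwise. The right zero case is dual. The same descriptions hold for $\theta(C)$ in $T$, so $\Psi(AB)=\Psi(A)\Psi(B)$.

If $|C|=|\theta(C)|$ for all $C$, let each $\beta_C$ be induced by a bijection $C\to\theta(C)$. Then $\Psi$ maps $S$ onto $T$.
\end{proof}

We return to $Q=\PP(S)=\PP(T)$.

\begin{prop}\label{prop:match}
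For each $\rho$-class $C$ of $S$ there is a $\rho$-class $C'$ of $T$ with $\PP(C)=\PP(C')$.
\end{prop}
\begin{proof}
By Corollary \ref{cor:dclass}, the nontrivial left zero $\mathscr D$-classes $L$ of $S$ and $L'$ of $T$ are paired off by the relation $\PP(L)=\PP(L')$. Let $L_0$ and $L_0'$ be their sets of loose elements. For $V\in\PP(L)$, we claim that $V\in\PP(L_0)$ if and only if
\begin{equation}\label{eq:prim}
(\forall A\in Q)(\forall W\in\PP(L))\qquad V=AW\ \Longrightarrow\ A\in\PP(L).
\end{equation}
If $V\in\PP(L_0)$ and $V=AW$, then $A=V$ by Lemma \ref{lem:loose}. If some $v\in_S V$ satisfies $v<f\in E(S)$, then $f\notin L$ and $V=(V\cup_S f)v$, so \eqref{eq:prim} fails. This proves the claim. Since \eqref{eq:prim} reads the same for $T$, we get $\PP(L_0)=\PP(L_0')$, and dually for right zero classes. Together with Theorem \ref{thm:single}, this shows that $S$ and $T$ have the same elements that are not loose. For such an element $s$, take $C=C'=\{s\}$.

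By duality it remains to consider $C=e\rho$ with $e\in L_0$. Take $k\in_T e$ and let $C'$ be the $\rho$-class of $k$ in $T$. Let $V\in\PP(C)$ and $k_1\in_T V$, so that $k,k_1\in L_0'$. We show that $k_1\mathrel\rho k$. Let $w\in T$. By the definition of $\rho$ and Lemma \ref{lem:same}, $wV=we=wk$. Hence $wk_1=wk$.

Suppose also that $kw\neq k$. The $S$-set of $w$ lies in a single $\mathscr D$-class of $S$: this is trivial if $w\in S$, and follows from the first paragraph if $w$ is loose. If $es=e$ for some $s\in_S w$, then Lemma \ref{lem:lz}(ii) gives $xs=x$ for all $x\in L$ and all $s\in_S w$. This would imply $kw=k$. So $es\neq e$ for all $s\in_S w$. By the definition of $\rho$ and Lemma \ref{lem:same}, $Vw=ew=kw$, and hence $k_1w=kw$.

We have shown that $\PP(C)\subseteq\PP(C')$. By symmetry, $\PP(C')\subseteq\PP(C_1)$ for some $\rho$-class $C_1$ of $S$. Then $C=C_1$, and equality holds.
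\end{proof}

\begin{thm}\label{thm:main}
Let $S$ be a regular semigroup, let $T$ be an arbitrary semigroup, and let $\PP$ be $P$ or $\Pf$. Then $\PP(S)\cong\PP(T)$ if and only if $T$ is regular and there is a $\PP$-admissible isomorphism $S/\rho\to T/\rho$.
\end{thm}
\begin{proof}
Sufficiency is Proposition \ref{prop:build}. Conversely, let $\PP(S)\cong\PP(T)$. Then $T$ is regular by Theorem \ref{thm:regular}. By Proposition \ref{prop:match} and symmetry, $\theta(C)=C'$ defines a bijection $S/\rho\to T/\rho$. If $A\in\PP(C)$ and $B\in\PP(D)$, then $AB$ lies both in $\PP(C*D)$ and in $\PP(C'*D')$. Hence $(C*D)'=C'*D'$. Finally, a nontrivial class $C$ is a left zero semigroup if and only if $\PP(C)=\PP(C')$ is, that is, if and only if $C'$ is. The same holds for right zero classes, so $\theta$ is admissible.
\end{proof}

\begin{cor}\label{cor:iso}
Let $S$ be a regular semigroup and $T$ an arbitrary semigroup.
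\begin{enumerate}
\item If $\Pf(S)\cong\Pf(T)$, then $S\cong T$.
\item If $P(S)\cong P(T)$, and either \eqref{eq:icf} holds or all $\rho$-classes of $S$ are finite, then $S\cong T$.
\end{enumerate}
Moreover, the class of regular semigroups is globally determined if and only if \eqref{eq:icf} holds.
\end{cor}
\begin{proof}
Under each of the hypotheses, $|\PP(C)|=|\PP(\theta(C))|$ implies $|C|=|\theta(C)|$. So (i) and (ii) follow from Theorem \ref{thm:main} and Proposition \ref{prop:build}. If $2^\kappa=2^\lambda$ with $\kappa\neq\lambda$, then the left zero semigroups of cardinalities $\kappa$ and $\lambda$ are not isomorphic, while their globals are left zero semigroups of the same cardinality.
\end{proof}

\begin{cor}\label{cor:strong}
For a regular semigroup $S$ the following are equivalent:
\begin{enumerate}
\item for every semigroup $T$, every isomorphism $\PP(S)\to\PP(T)$ maps $S$ onto $T$;
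\item $\rho$ is the equality relation on $S$.
\end{enumerate}
In particular, \textup{(i)} holds for all inverse semigroups and all regular monoids, and hence for all groups.
\end{cor}
\begin{proof}
If (ii) holds, then (i) follows from Proposition \ref{prop:match} and symmetry. If some class $C$ is nontrivial, apply Proposition \ref{prop:build} with $T=S$, $\theta$ the identity, and a permutation $\beta_C$ that sends a singleton to a two-element set. This shows that (i) fails.

An inverse semigroup has no loose elements, because distinct idempotents are neither $\mathscr L$- nor $\mathscr R$-related. In a regular monoid the only maximal idempotent is $1$, which lies in no nontrivial left or right zero subsemigroup.
\end{proof}

\end{document}
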